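# Stability and an instability cascade of hybrid lattice solitons in waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the hybrid staggered/unstaggered solitons at the junction of two Kerr waveguide arrays whose propagation constants differ by $2\epsilon$. We determine their existence interval and prove that the fundamental family is spectrally stable at low power, and everywhere if $\epsilon\ge10$. For every $2<\epsilon<4$, however, this family loses stability before it reaches the edge of the gap. The number of growing modes diverges, and at the edge their eigenvalues form an asymptotically geometric sequence with the universal ratio $\exp(4\pi/\sqrt{15})\approx25.7$. The threshold $\epsilon=4$ for this divergence is sharp.

---

Light can be self-trapped at the edge of a waveguide array [1] and at the junction of two unequal arrays [2–4]. If the bands of the two arrays do not overlap, the gap between them supports *hybrid solitons*, staggered in one array and unstaggered in the other. Molina and Kivshar [3] found such states numerically in the discrete model, including a family that extends to zero power, and reported stable ones. Spatiotemporal versions followed [5]. Interface ground states have been constructed rigorously in the semi-infinite gap [6], and the stability of surface gap solitons has been examined with a numerical Evans function [7]. In a finite gap, a soliton can suffer an oscillatory instability when an internal mode resonates with radiation [8]. To our knowledge, neither stability nor instability has been proved for hybrid solitons.

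In this Letter, we construct the fundamental hybrid family on its whole existence interval (Result I) and prove stability criteria (Result II). We then show that it undergoes an *infinite cascade of oscillatory instabilities* in a range of mismatches that contains the example of Ref. [3] (Result III). The cascade combines the resonance of Ref. [8] with the geometric spectrum of a strong inverse-square potential [9,10]. Such a spectrum rotates into the complex plane when the inner boundary is inelastic, as is known from Efimov physics [11]. Here the soliton creates the potential itself, and the main task is to prove that the interface is inelastic by the right amount.

We use the model of Ref. [3],
$$i\frac{dE_n}{dz}+\epsilon_nE_n+E_{n+1}+E_{n-1}+|E_n|^2E_n=0,\tag{1}$$
with $\epsilon_n=\epsilon>2$ for $n<0$ (array A), $\epsilon_n=-\epsilon$ for $n>0$ (array B), and $\epsilon_0\ge0$. The substitution $E_n\to(-1)^n\bar E_{-n}$ carries all results over to defocusing nonlinearity with $\epsilon_0\le0$. The finite gap is $|\beta|<\beta_*=\epsilon-2$.

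For $E_n=u_ne^{i\beta z}$ with real $u\in\ell^2$, put $v_n=(-1)^nu_{-n}$, $U_n=u_n^2$, $V_n=v_n^2$, $a=\epsilon-\beta$ and $b=\epsilon+\beta$. Then
$$u_{n+1}+u_{n-1}=(b-U_n)u_n,\qquad v_{n+1}+v_{n-1}=(a+V_n)v_n\qquad(n\ge1),\tag{2}$$
$$U_0+\rho-\sigma=\beta-\epsilon_0,\qquad \rho=u_1/u_0,\quad\sigma=v_1/v_0.\tag{3}$$
A soliton is *hybrid* if $u_n>0$ and $v_n>0$ for all $n\ge0$.

**First, we construct the solitons,** starting from the linear mode. For $y\ge2$, let $\xi(y)\in(0,1]$ solve $\xi+1/\xi=y$. Linear hybrid modes are the zeros of
$$D(\beta)=\beta-\epsilon_0+\xi(a)-\xi(b).$$
This function is increasing, and $D(0)\le0$. We assume throughout that $D(\beta_*)>0$, which holds in particular for $\epsilon_0=0$. There is then one linear hybrid mode, at some $\beta_0\in[0,\beta_*)$.

**Result I.** *A hybrid soliton with $-\beta_*<\beta\le\beta_*$ exists if and only if $\beta>\beta_0$. For each such $\beta$, exactly one hybrid soliton satisfies*
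$$U_n\le\min(b-2,\tfrac14)\qquad(n\ge1).\tag{4}$$
*This fundamental soliton is continuous in $\ell^2$ on $(\beta_0,\beta_*]$ and tends to zero as $\beta\to\beta_0$.*

The equation for $v$ obeys the comparison principle and has the supersolution $C/(n+1)$ for $C\ge2$. It therefore has a unique positive decaying solution for each $v_0>0$. This solution is convex and decreasing in $n$, and continuous in $\ell^2$ as a function of $(v_0,a)$. By comparison, $v$ increases with $v_0$ and decreases with $a$, the ratio $v/v_0$ decreases with $v_0$, and $v_n/v_{n-1}\le\xi(a)$. Summing the equation for $u$ against $\xi(b)^n$ gives $\rho>\xi(b)$. Thus Eq. (3) requires $D(\beta)>0$.

A positive decaying tail $u$ that obeys (4) is also convex and decreasing. Let $(H\phi)_n=\phi_{n+1}+\phi_{n-1}$, and apply $b-3U-H$, restricted to $n\ge1$, to $\phi_n=u_{n-1}-u_n>0$. The result is $u_{n-1}^3-u_n^3-3U_n\phi_n>0$ for $n\ge2$, and at least $(b-1-3U_1)\phi_1>0$ for $n=1$. Hence this operator is positive definite. Since $u^2+u\tilde u+\tilde u^2\le\frac32(u^2+\tilde u^2)$, two such tails with the same $u_0$, or the same $u_1$, coincide.

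Every $u_1>0$ allowed by (4) occurs. Indeed, monotone iteration on $n\ge2$ converges below the supersolution $u_1\lambda^{n-1}$, with $\lambda<1$ close to one. The iteration also shows that $u_2/u_1$, and hence $\rho$, increases with $u_1$. By uniqueness, the tail is continuous in $(u_1,b)$ and $u_0$ is strictly increasing in $u_1$.

Multiplying Eqs. (2) by $u_{n-1}-u_{n+1}$ and $v_{n-1}-v_{n+1}$, respectively, and summing gives
$$\begin{aligned}U_{n-1}+U_n-bu_{n-1}u_n&=-U_{n-1}U_n/b_n,& b-U_n&\le b_n\le b,\\ V_{n-1}+V_n-av_{n-1}v_n&=V_{n-1}V_n/a_n,& a&\le a_n\le a+V_n.\end{aligned}\tag{5}$$
Here we used $u_j^3(u_{j-1}-u_{j+1})=U_j(U_{j-1}-U_{j+1})/(b-U_j)$ and its analogue for $v$.

The left side of (3) thus increases strictly with $u_1$, starting from $\xi(b)-\xi(a)$. It remains to show that it exceeds $b/2-1\ge\beta$ at the largest allowed $u_1$.

If $U_1=1/4$, Eq. (5) gives $b\le\rho+9/(8\rho)$. The excess is then at least $(4-9\rho+8\rho^3)/(16\rho^2)>0$.

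If $U_1=b-2$ and there is no excess, then $\sigma-\rho>U_0/2$. Equation (5) and comparison with $a=2$ give
$$U_0(\rho-1/b_1)=(1/\rho-1)^2>(1/\sigma-1)^2\ge U_0/(2+U_0).$$
As $b_1<2+U_0$, we get $\rho>2/(2+U_0)>1-U_0/2$. This forces $\sigma>1$, which is impossible. So (3) has a unique root, continuous in $\beta$, and Result I follows.

We also need the shape of the staggered tail near the gap edge. Put $x_n=\sqrt2/v_n$. For $a=2$, Eq. (5) gives
$$(1+x_n^{-2})^{-1/2}\le x_n-x_{n-1}\le1,\tag{6}$$
so $x_n=n+O(1)$. For $a=2\cosh\tau>2$, the tail lies below the $a=2$ tail with the same $v_0$. It lies above the subsolution $\sqrt2\sinh\tau/\sinh[\tau(n+C)]$ with $C$ large. Hence, uniformly near $\beta_*$,
$$V_n\le Cn^{-2},\qquad |V_n-2n^{-2}|\le C(n^{-3}+a-2).\tag{7}$$

**Next, we study the stability of the fundamental soliton.** Linearizing Eq. (1) with $E_n=e^{i\beta z}(u_n+g_ne^{i\omega z}-\bar f_ne^{-i\bar\omega z})$, we obtain for $\Psi=(g,f)$
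$$\Psi_{n+1}+\Psi_{n-1}=M_n\Psi_n,\qquad M_n=\begin{pmatrix}d_n+\omega&U_n\\U_n&d_n-\omega\end{pmatrix},\tag{8}$$
where $d_n=\beta-\epsilon_n-2U_n$. Since $U_n\to0$, the nonreal spectrum consists of isolated eigenvalues. The soliton is *spectrally stable* if there are none. Let $N(\beta)$ be the number of distinct eigenvalues with $\operatorname{Re}\omega>0>\operatorname{Im}\omega$. These are the oscillatory instabilities.

**Result II.** *(a) The fundamental soliton is spectrally stable for $\beta$ close to $\beta_0$. (b) If $\epsilon\ge10$, it is spectrally stable on all of $(\beta_0,\beta_*]$. (c) If $\epsilon>4$, then $N(\beta)$ is bounded near $\beta_*$.*

We use a smallness argument of Kato's type and a Krein-signature argument [12]. Let $L=\beta-\epsilon_n-U-H$, so that $Lu=0$, and let $p=g-f$. Equation (8) becomes
$$(L+\omega)g=Up,\qquad(L-\omega)f=-Up.$$
For a nonreal eigenvalue, $p\ne0$ and $p\perp u$.

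For the first argument, define
$$S=\sum_{n\ne0}\frac{|u_n|}{u_0},\qquad T=\max_\pm\sum_{n\ge1}\frac{n|u_{\pm n}|}{u_0},\qquad \Sigma=\max_\pm\sum_{n\ge1}nU_{\pm n}.$$
Let $\phi$ be the projection of $g$ or $f$ on $u^\perp$, and let $X>0$ be the larger of the two values of $\sup_{n\ne0}|\phi_n|$. Then $(L\pm\omega)\phi=\pm(Up-\lambda u)$, where
$$|\lambda|=\Big|\sum_{n\ne0}(U_n-U_0)u_np_n\Big|\Big/\|u\|^2\le2u_0SX.$$
The free half-line Green function is bounded by $\min(n,j)$. In each array we therefore have $\phi_n=\phi_0\zeta^{|n|}+\chi_n$, where $|\zeta|<1$ is the free decay factor of that array and $|\chi_n|\le(3\Sigma+2U_0ST)X$. Orthogonality gives $|Z\phi_0|\le S\sup|\chi_n|$, with $Z=\sum_nu_n\zeta^{|n|}/u_0$. A nonreal eigenvalue thus requires
$$(1+S/|Z|)(3\Sigma+2U_0ST)\ge1\tag{9}$$
for one of the two projections.

As $\beta\to\beta_0$, the second factor vanishes and $S$ stays bounded. Moreover, $Z$ approaches $1+t/(1-t)+t'/(1-t')$ uniformly, with $|t|,|t'|\le\xi(a)<1$. The real part of this expression is bounded away from zero, which proves (a).

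For $\epsilon\ge10$ and $\beta\le3$, we use $v_n/v_{n-1}\le\xi(7)$ and $u_n/u_{n-1}\le\xi(b-\frac14)$. They give $S<0.29$, $T\le0.2$, $U_0<3.15$, $\Sigma\le0.07$ and $|Z|\ge1-S$. The left side of (9) is then below $0.82$, so the soliton is stable.

For the second argument, let $\epsilon\ge10$ and $\beta\ge3$. Set $\lambda_A=a+2+V_1$ and $\lambda_B=b-2-U_1$. Its diagonal entries show that $L\ge-\lambda_A$. Deleting site $0$ leaves no spectrum in $(2-a,\lambda_B)$, so for $a>2$ zero is the only eigenvalue of $L$ there. On $u^\perp$, the spectrum of $L$ thus lies in $[-\lambda_A,0]\cup[\lambda_B,\infty)$, and by continuity this holds also for $a=2$. Since $L$ is injective on $u^\perp$ and $p$ is in its range,
$$\langle(L-\lambda_A\lambda_BL^{-1})p,p\rangle\ge(\lambda_B-\lambda_A)\|p\|^2.\tag{10}$$
The eigenvalue problem reads
$$\langle(L-2U)p,p'\rangle=\omega^2\langle L^{-1}p,p'\rangle\qquad(p'\perp u).\tag{11}$$
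By the Cauchy–Schwarz inequality, the form of $U$ on $u^\perp$ is at most $\bar U=U_1+V_1+\sum_{n\ne0}U_n$.

Suppose that $\lambda_B-\lambda_A>2\bar U$. If $\omega^2$ is nonreal, both sides of (11) vanish for $p'=p$, contradicting (10). If $\omega^2<0$, split $p=p_++p_-$ according to the sign of $L$ and take $p'=p_+-p_-$. This gives $\lambda_B\|p_+\|^2+2|\omega|\|p_-\|^2\le2\bar U\|p_+\|^2$, again a contradiction. So the soliton is stable whenever
$$\Theta=3(U_1+V_1)+2\sum_{n\ne0}U_n<2\beta-4.$$

We have $U_0<\beta+1$, and array B contributes less than $0.04U_0$ to $\Theta$. The bound $V_n\le U_0\xi(a)^{2n}$ gives $\Theta<0.3(\beta+1)$ for $3\le\beta\le5$, and $\Theta<0.9(\beta+1)$ for $5\le\beta\le7$.

For $\beta\ge7$, consider the tail with $a=2$ and $V_0=8$. By (6), it has $x_1\ge1.29$ and later increments at least $0.9$, so $3V_1+2\sum_{n\ge1}V_n<9$. Multiplied by $\sqrt{(\beta+1)/8}$, it is a supersolution for $v$, whence $\Theta<1.2(\beta+1)$. In all three ranges $\Theta<2\beta-4$, which proves (b).

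For (c), put $\delta=(\beta-2)/2$, $\lambda_A=a+2+\delta$ and $\lambda_B=b-2-\delta$, so that $\lambda_B-\lambda_A=2\delta$. Near $\beta_*$ we have $U_n<\delta$ outside a fixed window of sites. Hence $L$ has a bounded number of eigenvalues outside $[-\lambda_A,0]\cup[\lambda_B,\infty)$. The vectors $p$ counted by $N$ are independent, and both forms in (11) vanish on their span because $\omega_i^2\ne\bar\omega_j^2$. If $N$ were too large, a nonzero vector in this span would vanish on the window and be orthogonal to the exceptional eigenvectors of $L$. Then (10) would give $2\delta\|p\|^2\le2\langle Up,p\rangle<2\delta\|p\|^2$. This proves (c).

**Finally, we turn to moderate mismatches,** which include the case $\epsilon=3$, $\epsilon_0=0$ of Ref. [3].

**Result III.** *Let $2<\epsilon<4$. At $\beta=\beta_*$ the fundamental soliton has infinitely many unstable eigenvalues*
$$\omega_k=4+C_0\,e^{-4\pi k/\sqrt{15}}\,[1+o(1)],\qquad \operatorname{Im}C_0<0,\quad k\to\infty.\tag{12}$$
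*Inside the gap,*
$$N(\beta)\ge\frac{\sqrt{15}}{4\pi}\ln\frac1{\beta_*-\beta}-C.\tag{13}$$
*All fundamental solitons sufficiently close to $\beta_*$ are orbitally unstable in $\ell^2$. The constants $C_0$ and $C$ depend only on $\epsilon$ and $\epsilon_0$.*

The mechanism is as follows. Waves at the far edge $\epsilon+2$ of band A see the soliton tail as an attractive potential $2V_n\approx4/n^2$, which binds infinitely many modes. Four-wave mixing couples them to the propagation constant $2\beta_*-(\epsilon+2)=\epsilon-6$. This lies inside band B exactly when $2<\epsilon<4$.

The proof has five steps. All explicit bounds refer to the *edge point* $(\beta,\omega)=(\beta_*,4)$, where $a=2$ and $2<b<6$.

There, $\rho>\xi(6)>0.17$ and $U_0<2+\sigma-\rho$. If $U_0\ge2$, comparison with $x_0=1$ in (6) gives $\sigma<0.532$. So $U_0<2.362$ in all cases, and (6) yields
$$\begin{gathered}x_0>0.92,\quad x_1>1.79,\quad x_2>2.72,\quad V_1<0.63,\\ x_1-x_0>0.87,\qquad x_n-x_{n-1}>0.96\quad(n\ge3).\end{gathered}\tag{14}$$
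Also, $d_0=\rho-\sigma-U_0\in(-3.2,1)$.

Let $J$ be the rotation by $\pi/2$. For $n\ge1$, the sequence $\Psi'_n=(-1)^nJ\Psi_{-n}$ obeys (8) with $(d_n,U_n)$ replaced by $(a+2V_n,V_n)$. We can therefore treat both arrays at once, marking array A by primes. In both, $7/4\le d_n\le6$ and $U_n<0.63$ for $n\ge1$.

*(i) The fastest-decaying solution.* At the edge point, the limiting backward transfer matrix has the simple eigenvalue $1/\xi(d_\infty+4)>5$. Its other eigenvalues have modulus at most one. For large $n$ and nearby parameters, the backward recursion therefore contracts directions near the dominant eigenvector uniformly. This gives a solution
$$\psi_n=\ell_ne_n,\qquad e_n=(\cos\varphi_n,\sin\varphi_n),\qquad\varphi_n=O(U_n).$$
Put $\eta_n=\ell_n/\ell_{n-1}$, $s_n=\varphi_{n-1}-\varphi_n$ and $c_n=\cos s_n$. The angles and ratios are analytic in $\omega$ and jointly continuous in $(\beta,\omega)$. For complex $\omega$ the angles are complex, and dot products are bilinear.

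At the edge point, write $4+iU_n=\Omega_ne^{2i\theta_n}$, $t_n=\theta_n-\varphi_n$ and $\delta_n=\theta_{n-1}-\theta_n>0$. Equation (8) becomes
$$\eta_n^{-1}e^{is_n}=d_n+\Omega_ne^{2it_n}-\eta_{n+1}e^{-is_{n+1}},\qquad t_{n-1}=\delta_n+t_n-s_n.\tag{15}$$
The sequence $\delta_n$ is nonincreasing, because the tails are convex and $\frac12\arctan(u^2/4)$ is increasing and convex in $u>0$ for $u^2\le2.3$. If $U_0>2.3$, then $\delta_1>\delta_2$ follows from $\theta_0>2\theta_1$.

Suppose that, for some $n\ge1$,
$$0\le t_n\le\min(\theta_n,\tfrac43\delta_{n+1}),\quad 0\le s_{n+1}\le\min(1.51\theta_{n+1},3\delta_{n+1}),\quad 0<\eta_{n+1}\le0.18.$$
The right side of the first equation in (15) then has real part at least $5.57$ and modulus at most $10.23$. Consequently $\eta_n\le0.18$ and
$$\tfrac34t_n\le s_n\le\tan s_n\le1.46\,t_n+0.033\,s_{n+1}.$$
This reproduces the hypotheses at $n-1$, with $t_{n-1}\ge\delta_n/4$.

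Start at a distant site with $t_n=s_{n+1}=0$ and $\eta_{n+1}=\xi(d_\infty+4)$, and send that site to infinity. By contraction the limit is $\psi$, so
$$0<\eta_n\le0.18,\quad 0\le s_n\le\tan s_n\le0.19U_n\quad(n\ge1),\qquad 0<t_n\le\theta_n\quad(n\ge0).\tag{16}$$
By continuity, the representation of $\psi$ extends to $n=0$ for nearby parameters as well.

*(ii) Exact reduction to a scalar problem.* Given numbers $F_n$ and a vector $\Psi_0$ with $Je_0\cdot\Psi_0=F_0$, define
$$c_n\Psi_n=\eta_n(e_n\cdot\Psi_{n-1})e_n+F_nJe_{n-1}.$$
Then $Je_n\cdot\Psi_n=F_n$, and $F\in\ell^2$ implies $\Psi\in\ell^2$. Taking products with $e_n$ and $Je_{n-1}$ verifies the inverse relation
$$c_n\Psi_{n-1}=\eta_n^{-1}(e_{n-1}\cdot\Psi_n)e_{n-1}+F_{n-1}Je_n.$$
The symmetric matrix
$$M_n-\frac{\eta_{n+1}}{c_{n+1}}e_{n+1}e_{n+1}^T-\frac1{\eta_nc_n}e_{n-1}e_{n-1}^T$$
annihilates $e_n$. Hence (8) holds for $n\ge1$ if $F_{n+1}/c_{n+1}+F_{n-1}/c_n=\Lambda_nF_n$, where
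$$\Lambda_n=d_n-\omega\cos2\varphi_n-U_n\sin2\varphi_n-\frac{\eta_{n+1}\sin^2s_{n+1}}{c_{n+1}}-\frac{\sin^2s_n}{\eta_nc_n}.$$
At the edge point, $4\le\Omega_n\cos2t_n\le4+U_n^2/8$, and (15) gives $\eta_n^{-1}\sin s_n\le1.04U_n$. Thus $|\Lambda_n-d_n+4|\le U_n^2/3$.

Define $\gamma_n\to1$ by $\gamma_{n-1}\gamma_n=c_n$. Then
$$|\ln\gamma_n^2|\le\sum_{j>n}\tan^2s_j\le0.192\,U_{n+1}\varphi_n.$$
This is at most $0.024U_n^2$ for $n\ge1$. Since $\varphi_0=\varphi_1+s_1<0.2$, we also have $\gamma_0^2>0.97$.

With $y_n=F_n/\gamma_n$ and $w_n=(-1)^nF'_n/\gamma'_n$, we arrive at
$$y_{n+1}+y_{n-1}=(b-\omega-q_n)y_n,\qquad w_{n+1}+w_{n-1}=(\omega-a-q'_n)w_n.\tag{17}$$
At the edge point the potentials are real, and
$$|q_n-2U_n|\le0.4U_n^2,\qquad|q'_n-2V_n|\le0.4V_n^2.\tag{18}$$
Uniformly for nearby parameters, $q_n$ decays exponentially and $q'_n=2V_n+O(n^{-3})$.

At the interface, $\Psi_0=w_0h_A+y_0h_B$, with $h_A=\gamma'_0e_0/(e_0\cdot e'_0)$ and $h_B=\gamma_0Je'_0/(e_0\cdot e'_0)$. Equation (8) at $n=0$ reads
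$$\tilde M\Psi_0=\frac{y_1}{\gamma_0}Je_0+\frac{w_1}{\gamma'_0}e'_0,\qquad \tilde M=M_0-\frac{\eta_1}{c_1}e_1e_1^T+\frac{\eta'_1}{c'_1}(Je'_1)(Je'_1)^T.$$
Equivalently,
$$y_1=-P_By_0+Ww_0,\qquad w_1=Wy_0+P_Aw_0,\tag{19}$$
where $P_A=h_A\cdot\tilde Mh_A$, $P_B=-h_B\cdot\tilde Mh_B$ and $W=h_B\cdot\tilde Mh_A$. At the edge point, (16) gives
$$P_A\ge0.97(3.82+d_0),\qquad P_B\ge0.97(3.82-d_0)>2.7.\tag{20}$$
With $\vartheta=t'_0-t_0$, the coupling $W$ is a positive multiple of
$$\Omega_0\sin(t_0+t'_0)+d_0\sin\vartheta-\eta_1\sin(\vartheta-s_1)+\eta'_1\sin(\vartheta+s'_1).$$
This is at least $4\sin(t_0+t'_0)-3.4|\sin\vartheta|>0$. So *the coupling to radiation does not vanish*.

*(iii) The radiating array.* For $\operatorname{Im}\omega<0$, let $y_n\sim\zeta^n$ be the decaying solution of (17), where $\zeta+1/\zeta=b-\omega$. It is analytic in $\omega$ and continuous up to the edge point. There $|\zeta|=1$ and $\operatorname{Im}\zeta<0$, because $|b-4|<2$. Conservation of $\operatorname{Im}(\bar y_ny_{n+1})$ shows that $m=y_1/y_0$ has $\operatorname{Im}m<0$. We claim that $|m|<2.5$. Note that $q_1\le0.525$.

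If $b\ge4$, then $U_{n+1}\le0.084U_n$, and so $\sum_{n\ge2}(n-1)q_n<0.053$. The Green function bound gives $|y_2-\zeta y_1|\le0.06|y_1|$. Hence $|y_0|\ge(1-q_1-0.06)|y_1|>0.4|y_1|$.

If $b<4$, put $\varrho=u_{n+1}/u_n$ for $n\ge1$. Equations (4) and (5) give $(1-\varrho)^2\ge U_n\varrho/2$, which implies $1-\varrho^2\ge0.4U_n$. By (18), $q_n$ is then positive and nonincreasing. The quantity
$$Q_n=|y_{n+1}-\zeta y_n|^2+q_{n+1}\operatorname{Re}(\bar y_ny_{n+1})$$
tends to zero and satisfies $Q_{n-1}-Q_n=(q_n-q_{n+1})\operatorname{Re}(\bar y_ny_{n+1})$. As $\operatorname{Re}\zeta<0$, we have $Q_n\le0$ for large $n$. Moreover, $Q_n\le0$ forces $\operatorname{Re}(\bar y_ny_{n+1})\le0$, and hence $Q_{n-1}\le0$. Thus $Q_0\le0$, so $(|m|-1)^2\le q_1|m|$ and $|m|<2.1$.

Now continue $y$ through (19) to a solution $w$ in array A, and put $R_n=w_{n+1}/w_n$. Since $R_0=P_A+W^2/(P_B+m)$, at the edge point we have
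$$\operatorname{Im}R_0>0,\qquad\operatorname{Re}R_0>P_A.\tag{21}$$

*(iv) The reflection coefficient.* Let $\nu=\sqrt{15}/2$ and $\mu=\frac12+i\nu$, so that $\mu(\mu-1)=-4$. Write $\omega=a+2\cosh\kappa$. For large $n$, define $\alpha(n)=(\alpha_+(n),\alpha_-(n))$ by
$$w_l=\alpha_+(n)\,l^{\mu}+\alpha_-(n)\,l^{\bar\mu}\qquad(l=n,\ n+1).$$
Variation of constants and (7) give
$$|\alpha(n+1)-\alpha(n)|\le C\left[n^{-2}+n(|\kappa|^2+a-2)\right]|\alpha(n)|.\tag{22}$$
At the edge point, $\alpha_\pm(n)$ therefore have limits $\alpha_\pm$. We claim that $r=|\alpha_-/\alpha_+|$ satisfies
$$e^{-\pi\nu}<r<1.\tag{23}$$
The upper bound follows from (21) and the conserved flux $\operatorname{Im}(\bar w_nw_{n+1})=\nu(|\alpha_+|^2-|\alpha_-|^2)$.

For the lower bound, we compare $R_n$ with $\hat R(x_n)$, where $\hat R(x)=1+\mu/(x+\bar\mu/2)$. Direct calculation gives
$$\hat R(x)+\frac1{\hat R(x-1)}=2-\frac4{x^2-\bar\mu^2/4},$$
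$$\operatorname{Im}\hat R(x)=\frac\nu{x+(x+\frac12)^{-1}},\qquad\operatorname{Im}\frac{-1}{\hat R(x-1)}=\frac\nu{x+(x-\frac12)^{-1}}.$$
For $n\ge2$, the points $\hat R(x_n)-2+q'_n$ and $-1/\hat R(x_{n-1})$ differ by at most $(4+1.6+1.07)x_n^{-4}$. The three terms come from the identity above, from (18), and from $0\le x_{n-1}+1-x_n\le1/(2x_n^2)$. By (14), both points have imaginary part at least $1.61/x_n$. Their distance in the hyperbolic metric $|dR|/\operatorname{Im}R$ is therefore at most $4.2x_n^{-3}$.

The exact recursion $-1/R_{n-1}=R_n-2+q'_n$ is an isometry of this metric. The distance between $R_n$ and $\hat R(x_n)$ tends to $2\operatorname{artanh}r$, and (14) gives $\sum_{n\ge2}x_n^{-3}<0.101$.

Suppose that $r\le e^{-\pi\nu}<0.0023$. Then $R_1$ lies within hyperbolic distance $0.43$ of $\hat R(x_1)$. If $x_0\le4$, it follows that
$$\operatorname{Re}R_0\le\frac1{2\operatorname{Im}R_1}\le0.4(x_0+1.44).$$
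But $\sigma\le x_0/(x_0+0.87)\le0.25+0.29x_0$, so (20) gives
$$P_A-\operatorname{Re}R_0\ge3.05-0.69x_0-1.94x_0^{-2}.$$
This concave function is positive at $x_0=0.92$ and at $x_0=4$, which contradicts (21).

If $x_0>4$, the same distance bound gives $\operatorname{Re}R_1<1+1.36/x_1<1.28$, while $q'_1<0.18$. Then $|R_0|<2<P_A$, again contradicting (21). This proves (23).

*(v) The eigenvalues.* Let $\kappa\to0$ in a closed subsector of $-\pi/2<\arg\kappa<0$, with $(a-2)/|\kappa|^2\to0$. Then $\operatorname{Im}\omega<0$, so $y$ decays. The decaying solution in array A satisfies
$$j_n=e^{-\kappa n}-\sum_{l>n}\frac{\sinh\kappa(l-n)}{\sinh\kappa}\,q'_lj_l.$$
By step (ii), $\omega$ is an eigenvalue whenever the Wronskian of $w$ and $j$ vanishes.

Fix a small $\delta>0$ and take $n=\lfloor\delta/|\kappa|\rfloor$. The Volterra kernel for $e^{\kappa n}j_n$ is bounded by $C/(|\kappa|l^2)$, so the iteration converges uniformly. By (7), its terms are asymptotic to Riemann sums for the equation $\Phi''(x)=(1-4/x^2)\Phi(x)$. Consequently,
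$$j_n=\Phi(\kappa n)+o(1),\qquad \frac{j_{n+1}-j_n}\kappa=\Phi'(\kappa n)+o(1),\qquad\Phi(x)=\sqrt{2x/\pi}\,K_{i\nu}(x),$$
where $K_{i\nu}$ is the modified Bessel function. At the same site, (22) and continuity at fixed sites give $\alpha_\pm(n)=\alpha_\pm+O(\delta^2)+o(1)$.

We evaluate the Wronskian there, using the expansion
$$2K_{i\nu}(x)=\Gamma(i\nu)(x/2)^{-i\nu}+\Gamma(-i\nu)(x/2)^{i\nu}+O(x^2)$$
and its derivative, and then let $\delta\to0$. Uniformly in the sector,
$$\frac{w_{n+1}j_n-w_nj_{n+1}}{i\nu\sqrt{2\kappa/\pi}}=\alpha_+\Gamma(i\nu)\Big(\frac\kappa2\Big)^{-i\nu}-\alpha_-\Gamma(-i\nu)\Big(\frac\kappa2\Big)^{i\nu}+o(1).\tag{24}$$

The leading term has simple zeros $\kappa_k=\kappa_0e^{-\pi k/\nu}$ on the ray $\arg\kappa=(\ln r)/(2\nu)$. By (23), this ray lies strictly between $-\pi/2$ and $0$, and we choose the sector around it. The modulus of the leading term is periodic in $\ln|\kappa|$, so Rouché's theorem applies uniformly on small discs around the points $\ln\kappa_k$. It yields a distinct eigenvalue for every $k$ with
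$$C\sqrt{a-2}\le|\kappa_k|\le1/C.$$
Since $a-2=\beta_*-\beta$, counting these $k$ gives (13). For $a=2$ the discs can be shrunk as $k\to\infty$, which gives (12) with $C_0=\kappa_0^2$.

Orbital instability follows by the standard argument [13]. In the rotating frame, Eq. (1) is a smooth differential equation on $\ell^2$ with bounded linearization. The largest growth rate $G>0$ is attained by an eigenvalue, and the linear flow is $O(e^{3Gz/2})$. By Duhamel's formula, a perturbation of size $\delta$ along that mode follows its linear evolution with error $O(\delta^2e^{2Gz})$ while $\delta e^{Gz}$ is small. The invariant real subspace of the mode does not contain the phase direction $iu$. The solution therefore reaches a distance from the soliton orbit that is independent of $\delta$. This completes the proof of Result III.

Several questions remain open. We have not located the first loss of stability or estimated the largest growth rate. Nor have we treated the borderline $\epsilon=4$, or decided stability of the whole family for $4<\epsilon<10$. Result II concerns the spectrum only.

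In conclusion, the fundamental hybrid soliton exists from the linear interface mode up to the edge of the gap. It is spectrally stable at low power, and at all powers of the family when the mismatch is large. When the mismatch is less than eight coupling constants, its algebraic tail at the gap edge traps infinitely many modes that the interface amplifies, and the family becomes unstable before that edge is reached.

**References**

1. K. G. Makris *et al.*, Opt. Lett. **30**, 2466 (2005); S. Suntsov *et al.*, Phys. Rev. Lett. **96**, 063901 (2006).
2. K. G. Makris, J. Hudock, D. N. Christodoulides, G. I. Stegeman, O. Manela, and M. Segev, Opt. Lett. **31**, 2774 (2006).
3. M. I. Molina and Yu. S. Kivshar, "Interface localized modes and hybrid lattice solitons in waveguide arrays," arXiv:nlin/0609008.
4. S. Suntsov *et al.*, Opt. Express **16**, 10480 (2008).
5. D. Mihalache *et al.*, Opt. Lett. **32**, 2091 (2007).
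6. T. Dohnal, M. Plum, and W. Reichel, arXiv:1011.2886; T. Dohnal, K. Nagatou, M. Plum, and W. Reichel, arXiv:1202.3588.
7. E. Blank and T. Dohnal, arXiv:0910.4858.
8. D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004); see also I. V. Barashenkov, D. E. Pelinovsky, and E. V. Zemlyanaya, Phys. Rev. Lett. **80**, 5117 (1998).
9. K. M. Case, Phys. Rev. **80**, 797 (1950); V. Efimov, Phys. Lett. B **33**, 563 (1970).
10. W. Kirsch and B. Simon, Ann. Phys. **183**, 122 (1988); D. Damanik and G. Teschl, Proc. Amer. Math. Soc. **135**, 1123 (2007).
11. E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
12. T. Kato, Math. Ann. **162**, 258 (1966); T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013).
13. M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
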